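\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The Structure of Austere Subspaces]{The Structure of Austere Subspaces and Austere Submanifolds with Large First Normal Spaces}
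\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Bryant's problem of describing the second fundamental forms of austere submanifolds in arbitrary dimension $n$.
We prove that every austere subspace of $n\times n$ symmetric matrices has a subspace of codimension at most $6n^{3/2}$
which anticommutes with a single orthogonal matrix. If the inner product may be changed, codimension $n$ suffices.
We also determine the largest dimension of an austere subspace for every $n$, and classify the maximal austere subspaces
of dimension at least $\lfloor n^2/4\rfloor$. As an application, for $n\geq5$ we locally classify the austere submanifolds
of real space forms whose first normal spaces have at least this dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
A real symmetric matrix is called austere if its spectrum, counted with multiplicities, is symmetric about $0$.
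A submanifold is austere if all of its shape operators are.
Harvey-Lawson \cite{HL82} showed that these are exactly the submanifolds of Euclidean space with special Lagrangian conormal bundle.
In dimensions $n\geq3$ austerity is an overdetermined condition, and one would like to know all of its solutions.

Bryant \cite{B91} divided this problem into an algebraic step and a geometric step.
At a point $x$ of an austere submanifold $M^n$, the shape operators form a subspace $|\II_x|$ of the space $\cS_n$ of
real symmetric $n\times n$ matrices. Its dimension is that of the first normal space, and it is an
\emph{austere subspace}, that is, a linear space of austere matrices.
The first step is to find the austere subspaces up to conjugation by $\operatorname{O}(n)$.
The second is to find the submanifolds which realize them.

For $P\in\operatorname{O}(n)$, the space $\Q_P:=\{B\in\cS_n: PB+BP=0\}$ is austere.
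Complex structures and reflections give, respectively,
$$\Q(2p):=\left\{\begin{pmatrix} a_1&a_2\\ a_2&-a_1\end{pmatrix}: a_1,a_2\in\cS_p\right\},\qquad
\Q(p,q):=\left\{\begin{pmatrix} 0&a\\ a^t&0\end{pmatrix}: a\in\R^{p\times q}\right\},$$
of dimensions $p(p+1)$ and $pq$. We allow $p$ and $q$ to be zero.
Not every austere subspace lies in some $\Q_P$. An example of dimension $p^2+1$ is
$$\widehat{\Q}(p):=\Q(p,p)+\R\operatorname{diag}(I_p,-I_p),\qquad p\geq2.$$
All of these spaces appear in \cite{B91}, where the algebraic step is completed for $n\leq4$.
The maximal austere subspaces are $\Q(2)$ for $n=2$, and $\Q(2)\oplus0$ and $\Q(1,2)$ for $n=3$.
For $n=4$ they are $\Q(4)$, $\widehat{\Q}(2)$ and a two-parameter family of $3$-dimensional spaces.
The geometric step was carried out for $n=3$ by Bryant \cite{B91}, Dajczer-Florit \cite{DF01} and Choi-Lu \cite{CL08},
and in part for $n=4$ by Ionel-Ivey \cite{II10,II12}.

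Much less is known for $n\geq5$; see the survey \cite{GZ24}.
Ge-Zhou \cite{GZ23} bounded the dimension of an austere subspace under the assumption that it contains a matrix
whose $\lceil n/2\rceil$ largest eigenvalues are distinct.
Ge-Tao-Zhou \cite{GTZ24} proved sharp normal scalar curvature inequalities and a Simons-type gap theorem
for submanifolds with $|\II_x|\subset\Q(p,q)$.
To our knowledge, no result says how far a general austere subspace can be from the models $\Q(2p)$ and $\Q(p,q)$.
The difficulty is that each element $B$ is conjugate to $-B$ by an orthogonal matrix which depends on $B$.

Our main theorem shows that one orthogonal matrix works for all but $O(n^{3/2})$ dimensions,
whereas an austere subspace can have dimension about $n^2/4$.

\begin{thm}\label{thmA}
For every austere subspace $\Q\subset\cS_n$ there exists $P\in\operatorname{O}(n)$ such that
$$\dim\Q-\dim(\Q\cap\Q_P)\leq 6n^{3/2}.$$
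Moreover, $\Q\cap\Q_P$ is conjugate to a subspace of $\Q(2l)\oplus\Q(p,q)$ for some $l,p,q\geq0$ with $2l+p+q=n$.
\end{thm}

An error of order at least $n$ is necessary (Section \ref{sec5}). We do not know the optimal exponent.
If we regard $\Q$ as a linear system of quadrics and allow an arbitrary basis, then the error is linear.

\begin{thm}\label{thmB}
For every austere subspace $\Q\subset\cS_n$ there exist a subspace $\Q'\subset\Q$ of codimension at most $n$
and $C\in\operatorname{GL}(n,\R)$ such that $C^t\Q'C\subset\Q(2l)\oplus\Q(p,q)$ for some $l,p,q\geq0$ with $2l+p+q=n$.
\end{thm}

These theorems do not list the small austere subspaces, which have moduli already for $n=4$.
For the largest ones we obtain an exact answer for every $n$.

\begin{thm}\label{thmC}
Let $\Q\subset\cS_n$ be an austere subspace, $n\geq3$, and let $p=\lfloor n/2\rfloor$. Then
$$\dim\Q\leq p(p+1).$$
Suppose in addition that $\dim\Q\geq\lfloor n^2/4\rfloor$.
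\begin{itemize}
\item[(1)] If $n=2p$, then $\Q$ is conjugate to a subspace of $\Q(2p)$ or of $\widehat{\Q}(p)$.
\item[(2)] If $n=2p+1$, then $\Q$ is conjugate to $\Q(2p)\oplus0$ or to $\Q(p,p+1)$.
\end{itemize}
\end{thm}

The dimension bound is attained for every $n$. For even $n$ and under the assumption mentioned above,
the method of \cite{GZ23} leads to the same number.

In the range of Theorem \ref{thmC} we can also carry out the geometric step.
By a minimal K\"ahler submanifold we mean a minimal submanifold of Euclidean space whose induced metric is K\"ahler.

\begin{thm}\label{thmD}
Let $M^n$, $n\geq5$, be a connected austere submanifold of a simply connected real space form of curvature
$\kappa\in\{0,1,-1\}$, and let $p=\lfloor n/2\rfloor$. Suppose that $\dim|\II_x|\geq\lfloor n^2/4\rfloor$ at some point $x$.
Then near each point of an open dense subset, $M$ is congruent to an open part of one of the following.
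\begin{itemize}
\item[(1)] For $\kappa=0$: a minimal K\"ahler submanifold $M_0^{2p}$ if $n$ is even, and a cylinder $M_0^{2p}\times\R$ over one if $n$ is odd.
\item[(2)] For $\kappa=1$: the Segre immersion $\mathbf{S}^p\times\mathbf{S}^{n-p}\to\mathbf{S}^{n+p(n-p)}$, $(x,y)\mapsto x\otimes y$,
or, if $n$ is odd, the link of a minimal K\"ahler cone.
\item[(3)] For $\kappa=-1$: the vertical cylinder $M_0^{2p}\times(0,\infty)$ over a minimal K\"ahler submanifold,
in the upper half-space model. In this case $n$ is odd.
\end{itemize}
\end{thm}

All of these cases occur. In particular, for $n\geq5$ an austere submanifold of a sphere satisfies the sharp inequality
$\dim|\II_x|\leq\lfloor n^2/4\rfloor$, and for even $n$ equality characterizes the Segre immersion.
For $n=4$ and $\kappa=0$, the relation between $\Q(4)$ and K\"ahler submanifolds is due to Ionel-Ivey \cite{II10}.

The proofs start from the variation of the extreme eigenvalues. Its second order term is semidefinite,
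and so the spectrum alone determines which elements annihilate an extreme eigenvector.
In Section \ref{sec2} we use this to compare two definite determinantal representations of one polynomial,
and we prove Theorems \ref{thmA} and \ref{thmB}.
Theorems \ref{thmC} and \ref{thmD} are proved in Sections \ref{sec3} and \ref{sec4}.
Section \ref{sec5} contains the examples.

\section{Structure of Austere Subspaces}\label{sec2}
\subsection{Preparatory lemmas}\label{sec2.1}
All vector spaces are finite dimensional. For a Euclidean space $V$, we write $\cS(V)$ for the symmetric operators on $V$
and identify them with symmetric bilinear forms.

Let $V\neq0$, and let $L:W\to\cS(V)$ be a linear map with $L(e)=I$ for some $e\in W$.
Let $\lambda(x)$ be the smallest eigenvalue of $L(x)$ and $E(x)$ its eigenspace.
On the open dense set where $\dim E(x)$ is locally constant, $\lambda$ and $E$ are real analytic \cite{K76}.
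We call a point of this set \emph{regular} if the rank of the Hessian $d^2\lambda$ is also constant near it.
The regular points form an open dense set, which is invariant under positive scaling and under translation by $\R e$.

Fix a regular point $w$ with $\lambda(w)=0$ and a unit vector $v\in E:=E(w)$.
Let $R_w$ be the inverse of the positive definite operator $L(w)|_{E^\perp}$,
and let $c(x)$ be the component of $L(x)v$ in $E^\perp$.
The orthogonal projection $v(t)$ of $v$ to $E(w+tx)$ satisfies $\dot v(0)\in E^\perp$.
Differentiating its eigenvalue equation twice, we get
\begin{equation}\label{var}
\begin{gathered}
L(x)v=d\lambda_w(x)v+c(x),\qquad \dot v(0)=-R_wc(x),\\
d^2\lambda_w(x,x)=-2\<R_wc(x),c(x)\>.
\end{gathered}
\end{equation}
Since $v$ is an arbitrary unit vector of $E$, it follows that
\begin{equation}\label{face}
\cF:=\{x: d\lambda_w(x)=d^2\lambda_w(x,x)=0\}=\{x: L(x)v=0\}=\{x: L(x)E=0\}.
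\end{equation}
This subspace is the span of a face of the cone $\{L\geq0\}$, as described in \cite{RG95}.
It contains $w$, and it depends only on the function $\lambda$. Put
$$Y:=c(W),\qquad T:=R_wY,\qquad N:=E^\perp\cap Y^\perp.$$
Then $E^\perp=T\oplus N$, because $R_w$ is positive definite.
Also $L(W)v=\R v\oplus Y$, and so $\cF$ has codimension $1+\dim T=1+\rank d^2\lambda_w$.

\begin{lem}\label{split}
For every $x\in\cF$ we have $L(x)T\subset Y$, and hence $\<L(x)T,N\>=0$.
\end{lem}
\begin{proof}
Let $y\in W$, and let $v(t)$ be the projection of $v$ to $E(w+ty)$.
For small $t$, the map $x'\mapsto L(x')v(t)$ has the constant rank $1+\rank d^2\lambda_{w+ty}$.
Hence there is a smooth curve $x(t)$ with $x(0)=x$ and $L(x(t))v(t)=0$. Differentiation gives
$$L(x)R_wc(y)=L(\dot x(0))v\in\R v\oplus Y.$$
The left side is orthogonal to $v$, so it lies in $Y$.
\end{proof}

The next proposition is the key step. The functional $\tau$ will let us keep track of the inner product.

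\begin{prop}\label{detrep}
Let $L_1,L_2$ be linear maps from $W$ to the symmetric bilinear forms on $n$-dimensional spaces $V_1,V_2$.
Suppose that $L_1(e),L_2(e)$ are positive definite and that the polynomials $\det L_1,\det L_2$ are proportional.
Let $\tau\in W^*$ satisfy $\tau(e)\neq0$.
Then there exist a subspace $W'\subset W$ of codimension at most $n$ with $\tau|_{W'}\neq0$,
and an isomorphism $G:V_1\to V_2$, such that
$$L_1(x)(u,u')=L_2(x)(Gu,Gu')\qquad\text{for all } x\in W',\ u,u'\in V_1.$$
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
Take $L_i(e)$ as the inner product of $V_i$. Then $\det(L_1(x)+tI)=\det(L_2(x)+tI)$, so $L_1(x)$ and $L_2(x)$ have the same spectrum.
In particular, the two maps have the same $\lambda$ and the same regular points.

If $\lambda\equiv\tau/\tau(e)$, then the largest eigenvalue $-\lambda(-x)$ equals $\lambda(x)$.
Thus $L_i(x)=\lambda(x)I$, and we take $W'=W$.
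Otherwise there is a regular point $w_0$ with $\tau(w_0)\neq\lambda(w_0)\tau(e)$.
The point $w=w_0-\lambda(w_0)e$ is regular and satisfies $\lambda(w)=0$ and $\tau(w)\neq0$.
We apply the construction above to both maps, and mark its objects with the index $i$.
The subspace $\cF$ and the number $r=\dim E_i$ do not depend on $i$.

By (\ref{var}), $c_1$ and $c_2$ have the same kernel. So there is an isomorphism $\iota:Y_1\to Y_2$ with $\iota c_1=c_2$.
The inner product pairs $T_i$ and $Y_i$ nondegenerately. Hence the equation
$$\<Gu,\iota y\>=\<u,y\>\qquad(u\in T_1,\ y\in Y_1)$$
defines an isomorphism $G:T_1\to T_2$.

Let $x\in\cF$ be close to $w$. Then $x$ is regular and $L_i(x)$ is positive semidefinite with kernel $E_i$.
So (\ref{var}) holds at $x$ with the same maps $c_i$. Comparing the two expressions for $d^2\lambda_x$, we get
$$\<R_{1,x}y,y'\>=\<R_{2,x}\iota y,\iota y'\>\qquad(y,y'\in Y_1).$$
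By Lemma \ref{split}, $L_i(x):T_i\to Y_i$ is an isomorphism, and its inverse is $R_{i,x}|_{Y_i}$.
Therefore $GR_{1,x}=R_{2,x}\iota$ on $Y_1$, that is, $L_2(x)G=\iota L_1(x)$ on $T_1$. This gives
\begin{equation}\label{congT}
\<L_2(x)Gu,Gu'\>=\<L_1(x)u,u'\>\qquad(u,u'\in T_1).
\end{equation}
By linearity, (\ref{congT}) holds for all $x\in\cF$.

For $x\in\cF$, the coefficient of $t^r$ in $\det(L_i(x)+tI)$ is the determinant of $L_i(x)$ on $E_i^\perp$.
By Lemma \ref{split}, it is a nonzero constant times the product of the determinants of the form $L_i(x)$ on $T_i$ and on $N_i$.
The determinants on $T_1$ and $T_2$ are proportional by (\ref{congT}), and they do not vanish at $w$.
Hence the determinants on $N_1$ and $N_2$ are proportional polynomials on $\cF$.

We may now apply the induction hypothesis to these forms on $N_1,N_2$, with $(\cF,w)$ in place of $(W,e)$.
This gives $W'\subset\cF$ and defines $G$ on $N_1$. On $E_1$, let $G$ be any isomorphism to $E_2$.
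The required identity follows from (\ref{face}), (\ref{congT}) and Lemma \ref{split}.
The codimension of $W'$ in $W$ is at most $1+\dim T_1+\dim N_1\leq n$.
\end{proof}

\begin{cor}\label{affine}
Let $\Q\subset\cS(V)$ be austere. Then there exist $A\in\Q$, a subspace $\Q'\subset\Q$ of codimension at most $\dim V$,
and $G\in\operatorname{GL}(V)$ such that
$$G^t(I+A)G=I-A,\qquad G^tBG=-B\quad\text{for all } B\in\Q'.$$
\end{cor}
\begin{proof}
Apply Proposition \ref{detrep} to $W=\R\oplus\Q$ with $L_1(t,B)=tI-B$, $L_2(t,B)=tI+B$, $e=(1,0)$ and $\tau(t,B)=t$.
Then $W'$ contains a point $(1,A)$, and we put $\Q'=W'\cap\Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
It suffices to combine Corollary \ref{affine} with the following normal form.

\begin{lem}\label{normal}
For each $G\in\operatorname{GL}(n,\R)$ there exist $C\in\operatorname{GL}(n,\R)$ and $l,p,q$ such that
$C^tBC\in\Q(2l)\oplus\Q(p,q)$ for all $B\in\cS_n$ with $G^tBG=-B$.
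If $G$ is orthogonal, then $C$ can be taken orthogonal.
\end{lem}
\begin{proof}
The generalized eigenspaces of $G$ in $\C^n$ with eigenvalues $\mu,\mu'$ are orthogonal for the bilinear form $B$, unless $\mu'=-1/\mu$.
The map $\mu\mapsto-1/\mu$ reverses the sign of the real part and preserves the sign of the imaginary part.
Decompose $\R^n=V_0\oplus V_+\oplus V_-$ according to the sign of $\re\mu$.
Then $B$ vanishes on $V_+\times V_+$, $V_-\times V_-$ and $V_0\times V_\pm$.
On $V_0$ we have $B(J\cdot,J\cdot)=-B$, where $J$ is the complex structure which equals $i$ on the generalized eigenspaces with $\im\mu>0$.
An adapted basis gives $C$. If $G$ is orthogonal, then so are the decomposition and $J=G|_{V_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
If the matrix $A$ in Corollary \ref{affine} also satisfied $G^tAG=-A$, then $G$ would be orthogonal.
We will apply the corollary repeatedly and show that, at some step, this holds up to an error of small rank.

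Put $\delta=\sqrt n$. The \emph{support} $U(\cR)$ of a subspace $\cR\subset\cS_n$ is the sum of the images of its elements.
It is the orthogonal complement of their common kernel, and we regard $\cR$ as a subspace of $\cS(U(\cR))$.
Write $\cR_K=\{B\in\cR: BK=0\}$. We call $\cR$ \emph{thick} if
$$\dim\cR-\dim\cR_K>\delta\dim K\qquad\text{for every nonzero subspace } K\subset U(\cR).$$
If this fails for some $K$, we replace $\cR$ by $\cR_K$ and continue, as one deletes vertices of small degree from a graph.
We end with a thick subspace $\cR^\circ\subset\cR$, possibly zero, such that
\begin{equation}\label{core}
\dim\cR-\dim\cR^\circ\leq\delta\big(\dim U(\cR)-\dim U(\cR^\circ)\big).
\end{equation}

For $\cR$ with support $U$, define the vector space
$$\cH(\cR):=\{(F,G)\in\operatorname{End}(U)^2: FB+BG=0\ \text{for all } B\in\cR\}.$$
Let $\cR'\subset\cR$ have support $U'$, and let $K$ be the orthogonal complement of $U'$ in $U$.
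Suppose that $F,G\in\operatorname{End}(U)$ satisfy $FB+BG=0$ for all $B\in\cR'$. Then $FU'\subset U'$ and $GK\subset K$.
So $F|_{U'}$ and the map induced by $G$ on $U/K\cong U'$ form an element of $\cH(\cR')$.
This element is zero if and only if
\begin{equation}\label{kerres}
FU'=0\quad\text{and}\quad GU\subset K.
\end{equation}
In particular, there is a linear restriction map $\cH(\cR)\to\cH(\cR')$.

\begin{lem}\label{hom}
If $\cR$ is thick, then the kernel $\mathcal I$ of $\cH(\cR)\to\cH(\cR')$ has dimension at most $(\dim K)/\delta$.
In particular, taking $\cR'=0$, we have $\dim\cH(\cR)\leq(\dim U)/\delta$.
\end{lem}
\begin{proof}
For $u\in U$, let $\mathcal Iu=\{Gu:(F,G)\in\mathcal I\}$.
The elements $B\in\cR$ with $Bu\in U'$ form a subspace of codimension at most $\dim K$.
They annihilate $\mathcal Iu$, since $BGu=-FBu=0$ by (\ref{kerres}). By thickness,
\begin{equation}\label{orbit}
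\dim\mathcal Iu\leq(\dim K)/\delta\leq\delta.
\end{equation}
Choose $u$ with $\dim\mathcal Iu$ maximal. It suffices to show that $(F,G)\mapsto Gu$ is injective on $\mathcal I$.
We use a standard argument on locally linearly dependent operators (cf. \cite{A65,BS99}).

Suppose $Gu=0$, and let $G_1u,\dots,G_su$ be a basis of $\mathcal Iu$.
For $u'\in U$ and $t\neq0$, the vectors $G_1(u+tu'),\dots,G_s(u+tu')$ and $t^{-1}G(u+tu')=Gu'$ are dependent, by maximality.
Letting $t\to0$ gives $Gu'\in\mathcal Iu$. Thus $\rank G\leq\delta$ by (\ref{orbit}).

If $F\neq0$, choose $y$ with $F^ty\neq0$. Since $BF^ty=-G^tBy$ for $B\in\cR$, the image of $G^t$ contains $\cR F^ty$.
This space has dimension greater than $\delta$ by thickness, a contradiction.
So $F=0$. Then $BG=0$ for all $B\in\cR$, and $G=0$.
\end{proof}

Now let $\Q\subset\cS_n$ be austere. We define thick subspaces $\cR_0\supset\cR_1\supset\cdots$ with supports $U_0\supset U_1\supset\cdots$.
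Put $\cR_0=\Q^\circ$. Given $\cR_{j-1}\subset\cS(U_{j-1})$, Corollary \ref{affine} provides
$A_j\in\cR_{j-1}$, $G_j\in\operatorname{GL}(U_{j-1})$ and a subspace $\cR_j'$ of codimension at most $n$.
Put $\cR_j=(\cR_j')^\circ$. By (\ref{core}),
\begin{equation}\label{cost}
\dim\Q-\dim\cR_j\leq jn+\delta n.
\end{equation}

Consider the numbers $\psi_j=(\dim U_j)/\delta-\dim\cH(\cR_j)$.
By Lemma \ref{hom}, we have $0\leq\psi_j\leq\psi_{j-1}\leq\delta$,
and $\psi_j\leq\psi_{j-1}-1$ whenever $\cH(\cR_{j-1})\to\cH(\cR_j)$ is not surjective.
So surjectivity fails for at most $\delta$ indices $j$.
Also $\dim U_{j-1}-\dim U_j>\delta$ for at most $\delta$ indices.
Hence there is an index $j\leq2\delta+1\leq3\delta$ for which the restriction map is surjective and $\dim U_{j-1}-\dim U_j\leq\delta$.

For this $j$, write $A=A_j$, $G=G_j$ and $F=(G^t)^{-1}$. The identities of Corollary \ref{affine} become
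$$F-G=FA+AG,\qquad FB+BG=0\quad(B\in\cR_j).$$
By surjectivity, some $(\tilde F,\tilde G)\in\cH(\cR_{j-1})$ induces the same element of $\cH(\cR_j)$ as $(F,G)$.
By (\ref{kerres}), both $F-\tilde F$ and $G-\tilde G$ have rank at most $\delta$.
Since $A\in\cR_{j-1}$, we have $\tilde FA+A\tilde G=0$. Therefore
$$F-G=(F-\tilde F)A+A(G-\tilde G)$$
has rank at most $2\delta$.

Let $V'=\ker(F-G)\subset U_{j-1}$. For $u,u'\in V'$ we have $\<Fu,Fu'\>=\<Fu,Gu'\>=\<u,u'\>$.
So $F|_{V'}$ extends to some $P\in\operatorname{O}(n)$.
The elements $B\in\cR_j$ with image in $V'$ form a subspace of codimension at most $2\delta n$, and they satisfy
$$PBP^t=FBF^t=-BGF^t=-B.$$
With (\ref{cost}), this shows that $\Q\cap\Q_P$ has codimension at most $3\delta n+\delta n+2\delta n=6n^{3/2}$ in $\Q$.
The last assertion of Theorem \ref{thmA} follows from Lemma \ref{normal}. \qed

\section{Dimension Bound and Classification of Large Austere Subspaces}\label{sec3}
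\subsection{Preparatory lemmas}\label{sec3.1}
Let $\Q\subset\cS_n$ be a nonzero austere subspace.
We apply Section \ref{sec2.1} to the maps $L_\pm(t,B)=tI\mp B$ on $\R\oplus\Q$, which have the same spectrum.
Let $\Omega\subset\Q\setminus\{0\}$ be a small open ball of elements $A$ for which $(0,A)$ is regular. We shrink $\Omega$ whenever needed.
The objects defined below do not change when $A$ is multiplied by a positive number.
In formulas at a single point, we normalize the largest eigenvalue of $A$ to be $1$ and take $w=(1,A)$.

Let $E_\pm$ be the eigenspaces of $A$ for $\pm1$, let $r$ be their dimension, and let $v_\pm\in E_\pm$ be unit vectors.
Let $T$ and $N$ be the spaces attached to $L_+$ and $v_+$. By (\ref{face}),
\begin{equation}\label{Qprime}
\begin{gathered}
\Q':=\{B\in\Q: Bv_+=0\}=\{B\in\Q: BE_+=BE_-=0\},\\
k:=\dim\Q-\dim\Q'=1+\dim T=n-r+1-\dim N.
\end{gathered}
\end{equation}
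Thus $\Q'$ is an austere subspace on $U:=(E_+\oplus E_-)^\perp$. The numbers $r$ and $k$ are constant on $\Omega$.

Suppose $r=1$. Then we choose $v_\pm$ analytic on $\Omega$, and we write $\Pi=\R v_+\oplus\R v_-$.
We have $N=(\Q v_+)^\perp$. By (\ref{var}), the map $A\mapsto v_+$ has rank $k-1$, and
\begin{equation}\label{trace}
\<Bv_+,v_+\>+\<Bv_-,v_-\>=0\qquad\text{for all } B\in\Q,\ A\in\Omega.
\end{equation}
If $B$ preserves $\Pi$, we write $B_U$ for its restriction to $U$.

\begin{lem}\label{transitive}
Suppose $k=n$. Then $r=1$, and at each point of $\Omega$ there is $G\in\operatorname{GL}(U)$ such that
\begin{equation}\label{dv}
dv_+=\omega v_-+\xi,\qquad dv_-=-\omega v_++G\xi,
\end{equation}
where $\omega$ is a real $1$-form and $\xi:\Q\to U$ is surjective. Moreover,
\begin{equation}\label{Geq}
A_U+G^tA_UG=I-G^tG,\qquad G^tB_UG=-B_U\quad(B\in\Q').
\end{equation}
The spectrum of $G$, with multiplicities, is invariant under $\mu\mapsto-1/\mu$. In particular, $n$ is even.
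\end{lem}
\begin{proof}
By (\ref{Qprime}), $r=1$ and $\Q v_+=\R^n$. Let $c_\pm(B)$ be the component of $Bv_\pm$ in $U$.
We compare the Hessians in (\ref{var}) for $L_+$ and $L_-$. The terms $\frac12\<Bv_+,v_-\>^2$ cancel, and we obtain
$$\<(I-A_U)^{-1}c_+(B),c_+(B)\>=\<(I+A_U)^{-1}c_-(B),c_-(B)\>.$$
So $c_+$ and $c_-$ have the same kernel, and both are surjective.
The components of $dv_\pm$ in $U$ are $\pm(I\mp A_U)^{-1}c_\pm$. This proves (\ref{dv}).

Choose $A^*\in\Q$ with $A^*v_+=v_-$. Then $c_-(A^*)=0$, and $A^*v_-=v_+$ by (\ref{trace}).

Let $B\in\Q$ preserve $\Pi$. The trace of $B$ over a variable plane is a function on the Grassmannian with a critical point at $\Pi$.
Its Hessian at $\Xi\in\operatorname{Hom}(\Pi,U)$ is $2\<B\Xi-\Xi B,\Xi\>$.
By (\ref{trace}) and (\ref{dv}), this vanishes whenever $\Xi v_-=G\Xi v_+$.
Taking $B=A$ and $B\in\Q'$ gives (\ref{Geq}). Taking $B=A^*$ gives
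$$A_U^*+G^tA_U^*G=G+G^t.$$

Put $G_\theta=\cos\theta\,I+\sin\theta\,G$ and $B_\theta=\cos2\theta\,A_U+\sin2\theta\,A^*_U$.
The identities for $A_U$ and $A_U^*$ combine to
$$G_\theta^t(I-B_\theta)G_\theta=G_{\theta+\pi/2}^t(I+B_\theta)G_{\theta+\pi/2}.$$
The matrix $\cos2\theta\,A+\sin2\theta\,A^*$ is austere and has eigenvalues $\pm1$ on $\Pi$, so $B_\theta$ is austere.
Hence $\det(I-B_\theta)=\det(I+B_\theta)$, and this number is nonzero for small $\theta$.
By analyticity, $\det G_{\theta+\pi/2}\equiv\pm\det G_\theta$.
Factoring both sides in terms of the eigenvalues of $G$ gives the stated invariance.
Finally, the real eigenvalues pair off under $\mu\mapsto-1/\mu$ and the others under conjugation. So $\dim U$ is even.
\end{proof}

\begin{lem}\label{bound}
Every austere subspace of $\cS_n$ has dimension at most $D(n):=\lfloor n/2\rfloor(\lfloor n/2\rfloor+1)$.
\end{lem}
\begin{proof}
This is trivial for $n\leq1$. By Lemma \ref{transitive}, $k\leq2\lfloor n/2\rfloor$.
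By (\ref{Qprime}) and induction, $\dim\Q\leq2\lfloor n/2\rfloor+D(n-2)=D(n)$.
\end{proof}

\begin{lem}\label{types}
Let $G\in\operatorname{GL}(2q,\R)$, $q\geq2$, have spectrum invariant under $\mu\mapsto-1/\mu$, with multiplicities.
Suppose that $\mathcal Z=\{B\in\cS_{2q}: G^tBG=-B\}$ has dimension at least $q^2-1$. Then one of the following holds.
\begin{itemize}
\item[(a)] $G^2=-I$.
\item[(b)] $G$ is diagonalizable, and its only eigenvalues are real numbers $\mu$ and $-1/\mu$.
\item[(c)] $q=2$, $\dim\mathcal Z=3$, and the eigenvalues are $\pm i,\mu,-1/\mu$ with $\mu$ real.
\end{itemize}
\end{lem}
\begin{proof}
A form in $\mathcal Z$ pairs the generalized eigenspace $U_\mu$ only with $U_{-1/\mu}$.
Group the eigenvalues into classes $\{\mu,\bar\mu,-1/\mu,-1/\bar\mu\}$.
A class of total multiplicity $2s$ contributes to $\dim\mathcal Z$ at most $s^2+s$ if it is $\{\pm i\}$,
at most $s^2$ if it is real, and at most $s^2/2$ otherwise.
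If there are at least two classes, then $\dim\mathcal Z\leq(q-1)^2+1+(q-1)=q^2-q+1$. This forces (c).

If there is one class, then it is $\{\pm i\}$ or real, since $q^2/2<q^2-1$.
Let $\Lambda$ be the logarithm of the unipotent part of $G$. It is skew for every $B\in\mathcal Z$.
Suppose $\Lambda u\neq0$ for some $u\in U_\mu$. Then $u$ and $\Lambda u$ are independent, and
$$B(\Lambda u,y)+B(u,\Lambda y)=0\qquad(y\in U_{-1/\mu}).$$
These are $q$ independent conditions. Indeed, if the symmetric tensor $\Lambda u\odot y+u\odot\Lambda y$ vanishes,
then $y=cu$ by unique factorization, and then $c=0$.
The conditions are complex if $\mu=\pm i$, and they can be taken real if $\mu$ is real.
In both cases $\dim\mathcal Z\leq q^2-q$, a contradiction. So $\Lambda=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
The inequality is Lemma \ref{bound}. For $n\leq4$ the classification is Bryant's \cite{B91}, recalled in Section \ref{sec1}.
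So let $n\geq5$ and $\dim\Q\geq\lfloor n^2/4\rfloor$.
If $r\geq2$, then (\ref{Qprime}) gives $\dim\Q\leq n-1+D(n-4)<\lfloor n^2/4\rfloor$. Hence $r=1$.

We write $z=v_++iv_-$, and a dot denotes the complex bilinear extension of the inner product.
An isotropic subspace of $\C^n$ has the form $\{v+iJv: v\in V_0\}$, where $J$ is an orthogonal complex structure on a subspace $V_0\subset\R^n$.
We will use two consequences of (\ref{trace}).
\begin{itemize}
\item[(I)] Suppose that $k=n$ and $v_-=Jv_+$ on $\Omega$ for a fixed orthogonal complex structure $J$.
Then $B+J^tBJ=0$ for all $B\in\Q$, so $\Q$ is conjugate to a subspace of $\Q(n)$.
\item[(II)] Suppose that $\R^n=V_1\oplus V_2$ is an orthogonal decomposition, and that the planes $\Pi$ include
$\R x\oplus\R y$ for an open set of pairs of unit vectors $x\in V_1$, $y\in V_2$.
Then the diagonal blocks of each $B\in\Q$ are $mI$ and $-mI$ for some $m\in\R$.
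If $\dim V_1\neq\dim V_2$, then $m=0$, because $\tr B=0$.
\end{itemize}

\medskip
\textbf{Case 1: $n=2p+1$.}
Equality holds in Lemma \ref{bound}, so $k=2p$ and $\dim\Q'=D(n-2)$.
The space $\Q'+\R A_U$ is austere on $U$, and hence $A_U\in\Q'$. Subtracting $A_U$ from $A$, we find that
\begin{equation}\label{ranktwo}
v_+v_+^t-v_-v_-^t=\re(zz^t)\in\Q\qquad\text{for all } A\in\Omega.
\end{equation}
Let $z,z'$ belong to $A,A'\in\Omega$, and put $a=z\cdot z'$ and $b=z\cdot\bar z'$. We may assume $\re b>0$.
Applying (\ref{trace}) at $A'$ to the matrix (\ref{ranktwo}) gives $\re(ab)=0$. Exchanging $A$ and $A'$ gives $\re(a\bar b)=0$.
Hence $\re a=0$ and $\im a\,\im b=0$. By analyticity, either $a\equiv0$ or $\im b\equiv0$ on $\Omega\times\Omega$.

If $a\equiv0$, then all $z$ lie in one isotropic subspace of dimension $p$.
Thus $v_-=Jv_+$ on a fixed space $V_0$ of dimension $2p$.
As $A\mapsto v_+$ has rank $2p-1$, its image is open in the unit sphere of $V_0$.
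So the matrices (\ref{ranktwo}) span a conjugate of $\Q(2p)\oplus0$, which equals $\Q$ by dimension.

If $\im b\equiv0$, put $x=(v_++v_-)/\sqrt2$ and $y=(v_+-v_-)/\sqrt2$. Then $2\<x,y'\>=\re a+\im b=0$.
So the span $V_1$ of all $x$ is orthogonal to the span $V_2$ of all $y$.
The map $A\mapsto(x,y)$ has rank at least $n-2$. Hence $V_1\oplus V_2=\R^n$ and (II) applies.
By dimension, $\Q$ is conjugate to $\Q(p,p+1)$.

\medskip
In the remaining cases $n=2p$. Put $q=p-1\geq2$. Then (\ref{Qprime}) gives
\begin{equation}\label{lower}
\dim U=2q,\qquad \dim N=n-k,\qquad \dim\Q'\geq q^2-1+\dim N.
\end{equation}

\textbf{Case 2: $n=2p$ and $k<n$.}
We first show that $N=\R v_-$.
Since $\dim\Q'\geq q^2>D(2q-1)$, the common kernel of $\Q'$ is exactly $\Pi$.
By Lemma \ref{split}, both components of $v_-$ in $v_+^\perp=T\oplus N$ lie in this kernel. So $v_-\in T$ or $v_-\in N$.
Consequently, the orthogonal projections $U_1,U_2$ of $T,N$ to $U$ are complementary, and $\<BU_1,U_2\>=0$ for $B\in\Q'$.

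Let $j$ be the smaller of their dimensions. Then $j\leq q$ and $j\leq\dim N$.
An element of $\Q'$ which vanishes as a form on the smaller summand annihilates that summand.
By (\ref{lower}) and Lemma \ref{bound},
$$q^2-1+j\leq\dim\Q'\leq\tfrac12j(j+1)+D(2q-j).$$
This is false for $j=1$. For $j\geq2$, using $D(m)\leq m(m+2)/4$, it implies
$$0\leq\tfrac34j^2-j+1-q(j-1)\leq1-\tfrac14j^2,$$
so that $j=q=2$ and $\dim\Q'=5$.
Then $\Q'$ consists of all traceless elements in the $6$-dimensional space of forms with $\<BU_1,U_2\>=0$.
One of these has rank $3$, which contradicts austerity. Thus $j=0$.
If $U_1=0$, then $k\leq2$ and $\dim\Q\leq2+q(q+1)<p^2$. Therefore $U_2=0$, and $N=\R v_-$ throughout $\Omega$.

With $x,y$ as in Case 1, it follows from (\ref{trace}) that $\<Bx,x\>=\<By,y\>=0$ for all $B\in\Q$.
We may assume that $A\mapsto x$ and $A\mapsto y$ have constant ranks $n_1-1$ and $n_2-1$,
and that their images $\mathcal X,\mathcal Y$ are submanifolds of the unit sphere.
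The space $\Q x$ is orthogonal to $x$ and to $T_x\mathcal X$, so $\dim\Q x\leq n-n_1$. Likewise $\dim\Q y\leq n-n_2$.
But $\Q x+\Q y$ contains $\Q v_+=v_-^\perp$ and $Av_-=-v_-$. Hence $n_1+n_2\leq n$.

On the other hand, $A\mapsto(x,y)\in\mathcal X\times\mathcal Y$ has rank at least $k-1=n-2$.
So $n_1+n_2=n$, and the image of this map contains a product of open subsets of $\mathcal X$ and $\mathcal Y$.
Since $x\perp y$, the spans $V_1,V_2$ of these subsets are orthogonal. Their dimensions are at least $n_1,n_2$, hence equal to $n_1,n_2$.
Now (II) applies, and $\dim\Q\geq p^2$ forces $n_1=n_2=p$.

\medskip
\textbf{Case 3: $n=2p$ and $k=n$.}
By Lemma \ref{transitive} and (\ref{lower}), Lemma \ref{types} applies to $G$.
The eigenvalues of $G$ are continuous, so the same alternative holds throughout $\Omega$.

(a) Let $G^2=-I$. The map $B\mapsto G^tBG$ fixes the left side of the first identity in (\ref{Geq}) and negates its right side.
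So $G$ is orthogonal, and $|dv_-|=|dv_+|$ by (\ref{dv}).
As $A\mapsto v_+$ is a submersion, $v_-$ is locally a function of $v_+$, and this function is a local isometry of the sphere.
Thus $v_-=Jv_+$ for a fixed $J\in\operatorname{O}(n)$. Since $v_-\perp v_+$, the matrix $J$ is skew, and (I) applies.

(b) Let $U_1,U_2$ be the eigenspaces of $G$ for $\mu=\tan\theta>0$ and for $-1/\mu$. Both have dimension $q$.
Evaluating the first identity in (\ref{Geq}) on $U_1\times U_2$ shows that $U_1\perp U_2$.
Restrict to a small connected submanifold $\Sigma\subset\Omega$ on which $\xi:T\Sigma\to U$ is an isomorphism.
Put $x=\cos\theta\,v_++\sin\theta\,v_-$ and $y=-\sin\theta\,v_++\cos\theta\,v_-$. Then (\ref{dv}) becomes
$$dx=\omega'y+\xi_1,\qquad dy=-\omega'x+\xi_2,$$
where $\omega'=\omega+d\theta$ and $(\xi_1,\xi_2):T\Sigma\to U_1\oplus U_2$ is an isomorphism.

For a section $u$ of $U_1$, let $\vartheta u$ be the component of $du$ in $U_2$.
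The $U_2$-component of $d(dx)=0$ and the $U_1$-component of $d(dy)=0$ read
$$\vartheta\wedge\xi_1=\omega'\wedge\xi_2,\qquad \vartheta^t\wedge\xi_2=\omega'\wedge\xi_1.$$
Restrict the first equation to $\ker\xi_1$ and the second to $\ker\xi_2$. Since $q\geq2$, we obtain $\omega'=0$.
Evaluating both equations on $\ker\xi_1\times\ker\xi_2$ now gives $\vartheta=0$.
Hence $V_1=\R x\oplus U_1$ and $V_2=\R y\oplus U_2$ are constant on $\Sigma$.
The map $(x,y)$ has rank $n-2$, so (II) shows that $\Q$ is conjugate to a subspace of $\widehat{\Q}(p)$.

(c) Here $n=6$ and $\Q'=\mathcal Z$. Thus for each $A\in\Omega$ there is a nonzero $\zeta\in U\otimes\C$
such that $\re(c\,\zeta\zeta^t)\in\Q$ for all $c\in\C$. Taking traces gives $\zeta\cdot\zeta=0$.
By (\ref{trace}), $(\zeta\cdot z')(\zeta\cdot\bar z')=0$ for all $A'\in\Omega$.
By analyticity, after conjugating $\zeta$ if necessary, $\zeta\cdot z'\equiv0$.

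Let $Z$ be the complex span of all $z'$. For each $A$, the space $Z^\perp$ contains a nonzero null vector orthogonal to $v_+(A)$.
As $v_+$ fills an open subset of $\mathbf S^5$, the space $Z^\perp$ contains infinitely many null lines, and $\re Z=\R^6$.
So $\dim Z$ is $3$ or $4$.
If $\dim Z=3$, then the null vectors $tz'$, $t>0$, fill an open subset of $Z$, and $Z$ is isotropic.
If $\dim Z=4$, then $Z^\perp$ is isotropic, and the null vectors of $Z$ form two isotropic subspaces of dimension $3$.
In both cases all $z'$ lie in one isotropic subspace, and (I) applies. \qed

\section{Austere Submanifolds with Large First Normal Spaces}\label{sec4}
In this section we prove Theorem \ref{thmD}. We write $h=\II$. The Codazzi equation says that $\nabla h$ is totally symmetric.

Since $M$ is minimal, it is real analytic, and $\dim|\II_x|$ attains its maximum $d$ on an open dense set.
There Theorem \ref{thmC} applies at each point.
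The conjugating matrix can be chosen as a semialgebraic function of the subspace.
Such a function is smooth on each cell of a finite partition into locally closed submanifolds \cite{BCR98}.
Hence every point of an open dense subset of $M$ has a neighborhood with a smooth orthonormal frame
in which $|\II_x|$ lies in one fixed model. We work on such a neighborhood.

\subsection{The models $\Q(2p)$ and $\Q(2p)\oplus0$}
There is a distribution $H$ of rank $2p$ with an orthogonal complex structure $J$ such that $h(H^{1,0},H^{0,1})=0$.
If $n$ is even, then $H=TM$ and $p\geq3$.
If $n$ is odd, then $H=e^\perp$ for a unit field $e$ with $h(e,\cdot)=0$, and $p\geq2$.
Let $\nabla'$ be the connection induced on $H$.
Let $\cK$ be the kernel of $h$ on $S^2H^{1,0}\oplus S^2H^{0,1}$.
It is invariant under conjugation and has complex dimension $p(p+1)-d$. This is at most $p$ for even $n$, and zero for odd $n$.

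We first show that $\nabla'J=0$. For sections $X,Y,Z$ of $H^{1,0}$, define tensors by
$\sigma_ZX=(\nabla'_ZX)^{0,1}$ and $S_{\bar Y}Z=(\nabla'_Z\bar Y)^{1,0}$.
The equation $(\nabla_Zh)(X,\bar Y)=(\nabla_Xh)(Z,\bar Y)$ says that
$$\Theta(\bar Y):=(\sigma_ZX-\sigma_XZ)\odot\bar Y+X\odot S_{\bar Y}Z-Z\odot S_{\bar Y}X\in\cK.$$
Since $H^{0,1}$ is isotropic, we have
\begin{equation}\label{skew}
\<S_{\bar Y}Z,\bar Y\>=0,\qquad\text{and hence}\qquad\<\Theta(\bar Y),\bar Y\otimes\bar Y\>=0.
\end{equation}

Suppose that $\bar W:=\sigma_ZX-\sigma_XZ\neq0$ at some point.
Then $\Theta$ is injective there, so its image is $\cK$.
As $\cK$ is spanned by its real elements, there is $Y$ such that $\Theta(\bar Y)$ is real and $\<W,\bar Y\>\neq0$.
Then $\Theta(\bar Y)=\bar W\odot\bar Y+W\odot Y$, which contradicts (\ref{skew}).
Thus $\<\sigma_ZX,Y\>$ is symmetric in $Z,X$. It is also skew in $X,Y$, so $\sigma=0$.

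Now $\Theta(\bar Y)$ lies in $\cK\cap S^2H^{1,0}$, which has dimension at most $\frac12\dim\cK<p-1$.
If $S_{\bar Y}Z$ were not a multiple of $Z$, then the map $X\mapsto X\odot S_{\bar Y}Z-Z\odot S_{\bar Y}X$
would have kernel $\C Z$ and rank $p-1$.
So $S_{\bar Y}$ is a multiple of the identity, and it vanishes by (\ref{skew}). Hence $J$ is $\nabla'$-parallel along $H$.

Let $n$ be odd. For all tangent vectors $X,Y$ we have $(\nabla_Xh)(e,Y)=-h(\nabla_Xe,Y)$, and this is symmetric in $X,Y$.
Since $\cK=0$, it follows that $\nabla_ee=0$, and that $\nabla_Xe=cX$ on $H^{1,0}$ for a complex function $c$.
Then $(\nabla_eh)(X,\bar Y)=-c\,h(X,\bar Y)=0$ for $X,Y\in H^{1,0}$. Using $\cK=0$ again, we get $\nabla'_eJ=0$.

Thus $\nabla'J=0$ for both parities. Put $c=0$ if $n$ is even.
For unitary $X,Y\in H^{1,0}$, the curvature $R'$ of $\nabla'$ satisfies $\<R'(X,Y)\bar Y,\bar X\>=0$.
The Gauss equations for $M$ and for the subbundle $H\subset TM$ give
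$$\kappa=\<R(X,Y)\bar Y,\bar X\>=\<R'(X,Y)\bar Y,\bar X\>-c^2=-c^2.$$
For even $n$, we conclude that $\kappa=0$ and that the metric is K\"ahler.

For odd $n$, let $f$ be the position vector in the standard linear model of the space form, and let $D$ be the flat derivative.
If $\kappa\leq0$, then $c$ is real and $H$ is integrable. Its leaves are K\"ahler, since their Levi-Civita connection is $\nabla'$.
\begin{itemize}
\item If $\kappa=0$, then $De=0$. So $M$ is locally a cylinder over a leaf, and the leaf is minimal.
\item If $\kappa=-1$, we may assume $c=1$ by changing the sign of $e$. Then $D_X(f-e)=0$ for $X\in H$, and $D_e(f-e)=-(f-e)$.
So the null line $\R(f-e)$ is constant. The integral curves of $e$ are geodesics with this common ideal endpoint,
and the leaves of $H$ are minimal in the horospheres centered there. Placing the endpoint at $\infty$ gives the vertical cylinder.
\item If $\kappa=1$, we may assume $c=i$. Then $D_X(f-ie)=X-iJX$ for $X\in H$, and $D_e(f-ie)=i(f-ie)$.
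The bundle $H^{1,0}\oplus\C(f-ie)$ is maximal isotropic in the complexified tangent bundle of the cone over $M$,
and any two of its sections satisfy $\<Ds,s'\>=0$. So it is parallel, and the cone, which is minimal, is K\"ahler.
\end{itemize}

\subsection{The models $\widehat{\Q}(p)$ and $\Q(p,p+1)$}
There is an orthogonal splitting $TM=\cD_1\oplus\cD_2$ with ranks $p$ and $n-p$.
The letters $X,X',X_i$ denote sections of $\cD_1$, the letters $Y,Y'$ denote sections of $\cD_2$,
and $(\cdot)_1,(\cdot)_2$ denote the two components of a vector.
For some normal field $\eta$, which vanishes if $n$ is odd, we have
$$h(X,X')=\<X,X'\>\eta,\qquad h(Y,Y')=-\<Y,Y'\>\eta.$$
Put $\vartheta_ZX=(\nabla_ZX)_2$. Then
\begin{equation}\label{nablah}
(\nabla_Zh)(X,X')=\<X,X'\>\nabla^\perp_Z\eta-h(X',\vartheta_ZX)-h(X,\vartheta_ZX'),
\end{equation}
and a similar formula holds on $\cD_2$. Passing to an open dense subset, we may assume that $\eta$ vanishes identically or nowhere.

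\medskip
\textbf{Case 1: $\eta\equiv0$.}
Since $d\geq p(n-p)$, the map $h$ is injective on $\cD_1\otimes\cD_2$.
For orthonormal $X,X'$, the equation $(\nabla_{X'}h)(X,X)=(\nabla_Xh)(X,X')$ gives
$\vartheta_XX=0$ and $2\vartheta_{X'}X=\vartheta_XX'$.
The first identity implies $\vartheta_XX'=-\vartheta_{X'}X$, and so $\vartheta_XX'=0$.
The same argument applies to $\cD_2$. Thus both distributions are parallel.
By (\ref{nablah}), its analogue on $\cD_2$ and the Codazzi equation, $\nabla h=0$.

By the Gauss equation, both factors of the local Riemannian product have constant curvature $\kappa$, and
$$\<h(X,Y'),h(X',Y)\>=\kappa\<X,X'\>\<Y,Y'\>.$$
So $\kappa=1$. The first normal bundle is parallel, and $h$ identifies it with $\cD_1\otimes\cD_2$,
preserving the metrics and the connections. The Segre immersion has the same data.
Reduction of codimension and the fundamental theorem of submanifolds \cite{DT19} show that $M$ is locally congruent to it.

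\medskip
\textbf{Case 2: $\eta\neq0$.}
We show that this is impossible. Here $n=2p$ and $p\geq3$.
Since $d\geq p^2$, at each point the tensors in $\cD_1\otimes\cD_2$ which $h$ maps into $\R\eta$ form a space $\R\Gamma$, where $\Gamma$ may be zero.

\emph{Step 1.} For orthonormal $X_1,X_2,X_3$, put $T_1=X_2\otimes\vartheta_{X_1}X_3+X_3\otimes\vartheta_{X_1}X_2$,
and define $T_2,T_3$ cyclically. By (\ref{nablah}) and the Codazzi equation, $T_i-T_j\in\R\Gamma$.
We claim that $T_1=T_2=T_3$. We may assume $\Gamma\neq0$, and by continuity it suffices to treat generic triples.
Regard the tensors as maps $\cD_1\to\cD_2$.

If $p\geq4$, then each $T_i$ vanishes on the orthogonal complement of a generic triple and $\Gamma$ does not. This proves the claim.
If $p=3$, orient $\cD_1$ and consider positive triples.
Then $(T_1-T_2)(X_3)=\vartheta_{X_1}X_2-\vartheta_{X_2}X_1=a(X_3)$ for a linear map $a:\cD_1\to\cD_2$.
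We have $a(X)\in\R\Gamma(X)$ for all $X$, so $a=c\Gamma$ for a number $c$.
Hence $T_1-T_2=T_2-T_3=T_3-T_1=c\Gamma$ for generic triples. Summation gives $c=0$.

The claim gives $\vartheta_{X_1}X_2=T_1(X_3)=T_3(X_3)=0$. The same argument applies to $\cD_2$.
So there are sections $W_i$ of $\cD_i$ such that
\begin{equation}\label{umb}
(\nabla_XX')_2=\<X,X'\>W_2,\qquad(\nabla_YY')_1=\<Y,Y'\>W_1.
\end{equation}
The Codazzi equation used in Case 1 now gives
\begin{equation}\label{deta}
\nabla^\perp_X\eta=-h(X,W_2),\qquad\nabla^\perp_Y\eta=h(Y,W_1).
\end{equation}

\emph{Step 2.} Put $W=W_1-W_2$ and $\theta=\<W_1+W_2,\cdot\>$.
Then (\ref{deta}) reads $\nabla^\perp_Z\eta=h(Z,W)-\theta(Z)\eta$ for all tangent vectors $Z$.
Let $A_\eta$ be the shape operator of $\eta$, and define
$$\Phi Z=\nabla_ZW+\theta(Z)W+A_\eta Z.$$
The Ricci equation $R^\perp(Z,Z')\eta=h(Z,A_\eta Z')-h(Z',A_\eta Z)$ becomes
\begin{equation}\label{ricci}
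h(Z',\Phi Z)-h(Z,\Phi Z')=d\theta(Z,Z')\eta.
\end{equation}
In particular, $X'\otimes(\Phi X)_2-X\otimes(\Phi X')_2\in\R\Gamma$.
If $(\Phi X)_2\neq0$, then these tensors span $p-1\geq2$ dimensions as $X'$ varies.
So $\Phi$ preserves $\cD_1$, and likewise $\cD_2$.
Next, $\Phi X\otimes Y-X\otimes\Phi Y\in\R\Gamma$. These tensors span at least $p$ dimensions unless $\Phi$ is a multiple of the identity.
So $\Phi$ is such a multiple, and $d\theta=0$ by (\ref{ricci}).

\emph{Step 3.} Put $\gamma=\<\eta,h(X,Y)\>$. By (\ref{umb}),
$$\<\nabla_XW_1,Y\>=\<\nabla_YW_2,X\>=\<X,W_1\>\<Y,W_2\>.$$
So the equations $\<\Phi X,Y\>=\<\Phi Y,X\>=0$ give $\<\nabla_XW_2,Y\>=\gamma$ and $\<\nabla_YW_1,X\>=-\gamma$.
Hence $0=d\theta(X,Y)=2\gamma$, that is, $\eta\perp h(\cD_1,\cD_2)$.

We differentiate $\<\eta,h(X,Y)\>=0$ along a unit field $X$.
By (\ref{nablah}) and (\ref{deta}), the vector $(\nabla_Xh)(X,Y)=(\nabla_Yh)(X,X)$ is orthogonal to $\eta$.
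The remaining terms give
$$\<h(X,W_2),h(X,Y)\>+2|\eta|^2\<W_2,Y\>=0.$$
Taking $Y=W_2$ shows that $W_2=0$. By symmetry, $W_1=0$.
Then $A_\eta=\Phi$ is a traceless multiple of the identity, so it vanishes.
This contradicts $\<A_\eta X,X\>=|\eta|^2$, and the proof of Theorem \ref{thmD} is complete. \qed

\section{Examples}\label{sec5}
\subsection{Submanifolds attaining the bounds}
The graph of the holomorphic map $z\mapsto(z_iz_j)_{i\leq j}$ on $\C^p$ is a minimal K\"ahler submanifold with $|\II_x|=\Q(2p)$.
Its cylinder in Euclidean space and its vertical cylinder in hyperbolic space have $|\II_x|=\Q(2p)\oplus0$.
The same holds for the link of the complex cone $\{zz^t: z\in\C^{p+1}\setminus\{0\}\}$.
For the Segre immersion of $\mathbf S^p\times\mathbf S^q$, the two factors are totally geodesic,
and $h(X,Y)=X\otimes Y$ for vectors tangent to different factors. So $|\II_x|=\Q(p,q)$.
Thus every case of Theorem \ref{thmD} occurs, and the bound of Theorem \ref{thmC} is attained by submanifolds in every dimension.

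\subsection{A lower bound for the error in Theorem \ref{thmA}}
Let $n=4s$, and let $\Q$ be the direct sum of $s$ copies of $\widehat{\Q}(2)$.
We show that the codimension $c$ of $\Q\cap\Q_P$ in $\Q$ is at least $n/20$ for every $P\in\operatorname{O}(n)$.

Let $S_{ij}\in\cS_4$ have entries $1$ in positions $(i,j)$ and $(j,i)$, and $0$ in all others. The matrices
$$B_0=\operatorname{diag}(1,1,-1,-1),\quad B_1=S_{13},\quad B_2=S_{32},\quad B_3=S_{24},\quad B_4=S_{41}$$
lie in $\widehat{\Q}(2)$ and satisfy $\tr(B_0B_1B_2B_3B_4)=1$.
Let $\mathcal V_i\cong\R^s$ be the subspace of $\Q$ formed by the matrices $t^{(i)}_1B_i\oplus\cdots\oplus t^{(i)}_sB_i$.
On $\mathcal V_0\times\cdots\times\mathcal V_4$, the trace of the product equals $\sum_jt^{(0)}_j\cdots t^{(4)}_j$.
It vanishes when all five factors lie in $\Q_P$, because the product then anticommutes with $P$.

Each $\mathcal V_i\cap\Q_P$ has codimension at most $c$ in $\mathcal V_i$, so it contains a vector with at most $c$ zero coordinates.
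Fix such vectors in the last three places. We obtain a bilinear form of rank at least $s-3c$
which vanishes on a product of two subspaces of codimension at most $c$. Hence $s-3c\leq2c$, that is, $c\geq n/20$.

\end{document}
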